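\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{const}[equation]{Construction}

\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}

\title{Asymptotically Optimal Constructions for Bootstrap Percolation in Hypercubes and Grids at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(G;r)$ be the least number of initially infected vertices from which the \emph{$r$-neighbour bootstrap process} infects the whole of a graph $G$. Morrison and Noel proved a lower bound on $m(Q_d;r)$, where $Q_d$ is the $d$-dimensional hypercube, which is asymptotically tight when $r$ is fixed. We prove that it is asymptotically tight uniformly over all thresholds $1\leq r\leq d$. In particular, a smallest percolating set for majority bootstrap percolation on $Q_d$ has $(1+o(1))2^d/\sqrt{2\pi d}$ vertices. More generally, we determine the asymptotics for all square grids: for $n\geq2$ and $1\leq r\leq d$,
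\[m([n]^d;r)=\frac{1+o(1)}{r}\sum_{j=0}^{r-1}(r-j)\binom dj(n-1)^j\]
as $n+d\to\infty$, with no further restriction on the three parameters.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $r\geq1$. In the \emph{$r$-neighbour bootstrap process}, a set $A_0\subseteq V(G)$ is infected at the outset, and the infected set then grows according to the rule
\[A_t:=A_{t-1}\cup\{v\in V(G): |N_G(v)\cap A_{t-1}|\geq r\}.\]
The set $A_0$ \emph{percolates} if the infection reaches every vertex. Much is known about random initial sets, both for fixed thresholds on grids~\cite{BBDM} and for the majority threshold on the hypercube~\cite{BBMmajority}. This paper concerns the extremal problem of finding $m(G;r)$, the size of a smallest percolating set.

The two classical settings for this problem are the $d$-dimensional grid $[n]^d$ and its special case, the hypercube $Q_d=[2]^d$. The study of grids goes back to Pete; see~\cite{BaloghPete}. For hypercubes, Balogh and Bollob\'as~\cite{BB} determined $m(Q_d;2)$ and conjectured (see~\cite{BBMR}) that $m(Q_d;r)=(1+o(1))d^{r-1}/r!$ for fixed $r$. Morrison and Noel~\cite{MN} confirmed this by proving a lower bound which holds for all grids and all $r\leq d$. A second proof was given in~\cite{HHQ}.

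\begin{thm}[Morrison and Noel~\cite{MN}]
\label{th:MN}
For $n\geq2$ and $d\geq r\geq1$,
\[m([n]^d;r)\geq\frac1r\sum_{j=0}^{r-1}(r-j)\binom dj(n-1)^j.\]
\end{thm}

The bound is written in a different form in~\cite{MN}.\footnote{There, the sum appears as $\sum_{S\subseteq[d],|S|<r}(n-2)^{|S|}W(d-|S|,r-|S|)$, where $W(d,r)=r2^{r-1}+\sum_{j=1}^{r-1}\binom{d-j-1}{r-j}j2^{j-1}$. We have $W(d,r)=\sum_{j<r}(r-j)\binom dj$, since the two sides agree for $r=0$ and for $r=d$ and both satisfy $W(d,r)=W(d-1,r)+W(d-1,r-1)$ for $d>r\geq1$. For general $n$, group the terms of \eqref{eq:w} below according to the set $S$ of coordinates of $v$ which are at least $2$.} For the hypercube, it is attained, after rounding up, when $r\leq 3$~\cite{BB,MN}. Noel~\cite{Noel} recently used a computer search to show that it is attained for $r=4$ and infinitely many $d$, and that it is always within $O(d)$ of $m(Q_d;4)$.

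These results leave open how good Theorem~\ref{th:MN} is when $r$ grows with $d$. This range includes the majority threshold, for which percolating sets are also studied as \emph{dynamic monopolies}; see, e.g.,~\cite{FKRRS}. Our main result determines $m(Q_d;r)$ asymptotically for every $r$. Throughout the paper, all implicit constants are absolute.

\begin{thm}
\label{th:main}
For all $d\geq r\geq1$,
\[m(Q_d;r)=\frac{1+O(d^{-1/21})}{r}\sum_{j=0}^{r-1}(r-j)\binom dj.\]
\end{thm}

For thresholds proportional to $d$, this takes the following form. To our knowledge, the asymptotics of $m(Q_d;\lfloor\alpha d\rfloor)$ were not previously known for any $\alpha\in(0,1)$.

\begin{cor}
\label{cor:linear}
Let $d\to\infty$ and $1\leq r=r(d)\leq d$. Then
\[m(Q_d;r)=(1+o(1))\cdot
\begin{cases}
\displaystyle\left(\frac{1-\alpha}{1-2\alpha}\right)^2\frac1r\binom d{r-1}&\text{if }r/d\to\alpha<1/2,\\[3ex]
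\displaystyle\frac{2^d}{\sqrt{2\pi d}}&\text{if }r=d/2+o(\sqrt d),\\[3ex]
\displaystyle\left(1-\frac1{2\alpha}\right)2^d&\text{if }r/d\to\alpha>1/2.
\end{cases}\]
\end{cor}

With one more idea, the method shows that Theorem~\ref{th:MN} is asymptotically tight for every large square grid, whether its side length or its dimension is large.

\begin{thm}
\label{th:grid}
For all $n\geq2$ and $d\geq r\geq1$,
\[m([n]^d;r)=\frac{1+O\left((n+d)^{-1/21}\right)}{r}\sum_{j=0}^{r-1}(r-j)\binom dj(n-1)^j.\]
\end{thm}

The exponent $1/21$ comes from parameters chosen for convenience. The proofs go through a relaxed process in which one may lower the thresholds of individual vertices, at a cost of one per unit. The relaxation has an obvious solution whose cost is exactly the sum in Theorem~\ref{th:MN}. We show that the cost can be moved onto a very sparse set of vertices with no loss at all. Once this has been done within a small block of coordinates, the remaining coordinates can be used to round the solution at random, so that a typical initially infected vertex pays for $(1-o(1))r$ units. The argument uses neither designs nor computation.

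After reviewing earlier constructions, we set up the relaxation in Section~\ref{sec:strategy} and concentrate its cost in Section~\ref{sec:concentrate}. Percolating sets for large and small thresholds are built in Sections~\ref{sec:large} and~\ref{sec:small}, respectively, and the main results are deduced in Section~\ref{sec:proofs}.

\subsection{Prior Constructions}

The standard upper bound for fixed $r$ comes from the following set; see~\cite{BBMhigh,BBMR}. Here, \emph{layer} $j$ of $Q_d$ consists of the vectors in $\{0,1\}^d$ with $j$ ones.

\begin{const}
\label{const:cover}
For $r\geq2$ and $d\geq 2r$, infect all of layer $r-2$, along with a subset of layer $r$ containing a neighbour of each vertex of layer $r-1$. For fixed $r$, R\"odl's theorem~\cite{Rodl} provides such a subset of size $\frac{1+o(1)}r\binom d{r-1}$.
\end{const}

B\'erczi and Wagner~\cite{BW} improved the second-order term by infecting layer $r-3$, together with a sparse subset of layer $r-1$, in place of layer $r-2$. When $r\sim\alpha d$ with $0<\alpha<1/2$, both constructions meet two obstacles. First, the full layer which they contain exceeds the lower bound by a factor of order $d$. Second, R\"odl's theorem no longer applies. A result of Pikhurko~\cite{Pikhurko} on Tur\'an systems gives a suitable subset of layer $r$ with at most $\frac{6.239}{r}\binom d{r-1}$ vertices (see also~\cite{GKPW}), but we are not aware of any with $\frac{1+o(1)}r\binom d{r-1}$ vertices in this range. Our approach needs only crude coverings: they may be too large by a logarithmic factor without affecting the leading term.

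For the majority threshold, the middle layer of $Q_d$ percolates. Corollary~\ref{cor:linear} says that a smallest percolating set has asymptotically half as many vertices. The third case of the corollary parallels a result of Jeger and Zehmakan~\cite{JZ}, who found the optimal density $1-d/r$ for large tori of fixed dimension $d$ when $d<r\leq2d$.

For grids with fixed $d\geq r$, the order of magnitude $n^{r-1}$ is due to Pete; see~\cite{BaloghPete}. Theorem~\ref{th:MN} is attained, after rounding up, for $r=2$~\cite{BB}. For $r=d$, we have
\begin{equation}
\label{eq:PS}
m([n]^d;d)=n^{d-1}\qquad\text{for all }n,d\geq1,
\end{equation}
as stated by Pete and proved by Przykucki and Shelton~\cite{PS}.

\section{General Strategy}
\label{sec:strategy}

Let $n\geq2$ and $q:=n-1$. We identify $[n]^d$ with the graph $G_d$ on $\{0,\dots,q\}^d$ in which the neighbours of $v$ are the vertices of the form $v-e_i$, called \emph{lower neighbours}, and those of the form $v+e_i$, called \emph{upper neighbours}. We also write $G_d$ for the vertex set. For $v\in G_d$, let $\supp(v)$ be the set of non-zero coordinates of $v$, let $|v|:=|\supp(v)|$, and let $N_a(v)$ be the number of coordinates equal to $a$. The \emph{height} of $v$ is $\|v\|:=\sum_iv_i$. The $j$th \emph{layer} is $L_j^d:=\{v\in G_d:|v|=j\}$, which has $\binom djq^j$ vertices. Note that $v$ has exactly $|v|$ lower neighbours.

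Write $t_+:=\max\{t,0\}$ and, for any integer $s$, define
\begin{equation}
\label{eq:w}
w(d,s):=\sum_{v\in G_d}(s-|v|)_+.
\end{equation}
Theorem~\ref{th:MN} says that $m(G_d;r)\geq w(d,r)/r$. For $1\leq k<d$, we write the vertices of $G_d$ as pairs $(x,u)\in G_k\times G_{d-k}$ and call $G_k\times\{u\}$ the \emph{fibre} over $u$. Summing over fibres gives
\begin{equation}
\label{eq:fibreSum}
w(d,r)=\sum_{u\in G_{d-k}}w(k,r-|u|)=\sum_{s=1}^r|L^{d-k}_{r-s}|\,w(k,s).
\end{equation}

The following relaxation is known as target set selection with partial incentives~\cite{CGRV}.

\begin{defn}
A function $h:G_k\to\{0,1,2,\dots\}$ is an \emph{$s$-percolating weighting} if $G_k$ has an ordering in which each vertex $x$ is preceded by at least $s-h(x)$ of its neighbours. We call such an ordering a \emph{witness} for $h$, and we let $\cost(h):=\sum_xh(x)$.
\end{defn}

Ordering by height shows that the \emph{standard weighting} $x\mapsto(s-|x|)_+$ is $s$-percolating. Its cost is $w(k,s)$. One would like to pay for the weight of each vertex with randomly infected upper neighbours. However, when $r/d$ is a small constant, the cost lies mainly on vertices of bounded weight, and random fluctuations then waste a constant factor. We will instead equip the fibres with weightings whose non-zero values are all large.

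The next lemma turns weightings of the fibres into a percolating set. The idea of treating subcubes with reduced thresholds comes from~\cite[Section~5]{MN} and~\cite[Section~2]{Noel}. In what follows, we repeatedly use the fact that a set $A$ percolates if the vertices can be ordered so that each $v\notin A$ has at least $r$ neighbours which precede $v$ or lie in $A$.

\begin{lem}
\label{lem:fibres}
Let $A\subseteq G_k\times G_{d-k}$ and, for each $u\in G_{d-k}$, let $h_u$ be an $(r-|u|)$-percolating weighting of $G_k$. Suppose that every vertex $(x,u)\notin A$ has at least $h_u(x)$ neighbours in $A$ of the form $(x,u+e_i)$. Then $A$ percolates under the $r$-neighbour bootstrap process on $G_d$.
\end{lem}

\begin{proof}
List the fibres in order of increasing $\|u\|$, and order the fibre over $u$ by a witness for $h_u$. A vertex $(x,u)\notin A$ is preceded by its $|u|$ neighbours $(x,u-e_i)$ and by at least $r-|u|-h_u(x)$ neighbours in its own fibre. It has at least $h_u(x)$ further neighbours in $A$.
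\end{proof}

For certain grids we need a version in which the weights are paid through intermediate vertices. It is not used for hypercubes. Split the coordinates into three blocks, so that vertices have the form $(x,y,z)\in G_k\times G_\ell\times G_{d-k-\ell}$. Given a set $A\subseteq G_d$ and a function $b:G_{d-k-\ell}\to\{0,\dots,q-1\}$, call $(x,y,z)$ a \emph{relay for $A$} if it has at least
\[r-|y|-|z|+N_{b(z)+1}(y)\]
neighbours in $A$ of the form $(x,y,z+e_j)$.

\begin{lem}
\label{lem:relays}
For each pair $(y,z)$, let $h_{(y,z)}$ be an $(r-|y|-|z|)$-percolating weighting of $G_k$. Suppose that, for every $(x,y,z)\notin A$, there are at least $h_{(y,z)}(x)$ indices $i$ such that $y_i=b(z)$ and $(x,y+e_i,z)$ is a relay for $A$. Then $A$ percolates under the $r$-neighbour bootstrap process on $G_d$.
\end{lem}

\begin{proof}
Let $\psi(y,z):=\|y\|-|\{i:y_i>b(z)\}|$. Lowering a coordinate of $y$ from $b(z)+1$ to $b(z)$ does not change $\psi$, while lowering any other non-zero coordinate of $y$ by one decreases it. Sort the vertices by the following criteria, each being used to break ties in the previous ones:
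\begin{enumerate}[(i)]
\item increasing $\|z\|$,
\item increasing $\psi(y,z)$,
\item relays before non-relays,
\item increasing $\|y\|$,
\item the position of $x$ in a fixed witness for $h_{(y,z)}$.
\end{enumerate}
Let $v=(x,y,z)\notin A$. By (i), it is preceded by its $|z|$ neighbours $(x,y,z-e_j)$. By (ii), it is preceded by its $|y|-N_{b(z)+1}(y)$ neighbours $(x,y-e_i,z)$ with $y_i\neq b(z)+1$. If $v$ is a relay, then its neighbours $(x,y,z+e_j)\in A$ bring the total to at least $r$.

Suppose that $v$ is not a relay. By (iii) and (iv), it is also preceded by the neighbours $(x,y-e_i,z)$ with $y_i=b(z)+1$. By (iii) and (v), it is preceded by at least $r-|y|-|z|-h_{(y,z)}(x)$ neighbours $(x',y,z)$. Finally, by (iii), it is preceded by at least $h_{(y,z)}(x)$ relays $(x,y+e_i,z)$ with $y_i=b(z)$. Again the total is at least $r$.
\end{proof}

We use two standard tail bounds. If $X$ is binomial with $\E X\geq\mu$ and $0\leq\delta\leq1$, then
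\begin{equation}
\label{eq:Chernoff}
\Prob(X\leq(1-\delta)\mu)\leq\exp(-\delta^2\mu/2).
\end{equation}
If $X$ is a sum of $N$ independent variables with values in $[0,2]$, or is hypergeometric with $N$ draws, then Hoeffding's inequality~\cite{Hoeffding} gives, for $t\geq0$,
\begin{equation}
\label{eq:Hoeffding}
\Prob(|X-\E X|\geq t)\leq2\exp(-t^2/(2N)).
\end{equation}

\section{Concentrated Weightings}
\label{sec:concentrate}

This section contains the key step of the paper. Say that $C\subseteq G_k$ is an \emph{$s$-cover} if every vertex $v\notin C$ has at least $s-|v|$ upper neighbours in $C$. The whole cost of the standard weighting can be transferred to any $s$-cover, however inefficient the cover may be.

\begin{lem}
\label{lem:transfer}
If $C$ is an $s$-cover of $G_k$, then there is an $s$-percolating weighting of $G_k$ which has cost exactly $w(k,s)$ and vanishes outside $C$.
\end{lem}

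\begin{proof}
Fix a linear order on $C$. Let each vertex $v\notin C$ \emph{select} the first $(s-|v|)_+$ of its upper neighbours in $C$. Set $h(v):=0$ for $v\notin C$ and, for $x\in C$, set
\[h(x):=(s-|x|)_++|\{v\notin C: v\text{ selects }x\}|.\]
Then $\cost(h)=w(k,s)$.

We build a witness in stages $j=-1,0,1,\dots$, where stage $j$ consists of the vertices in $C$ of height $j+1$ and the vertices outside $C$ of height $j$. List the former in their given order. Insert each of the latter after the last vertex that it selects and before the next member of $C$, or at the start of the stage if it selects nothing.

Let $v\notin C$. All of its lower neighbours belong to earlier stages, and the vertices that it selects also precede it. So it is preceded by at least $|v|+(s-|v|)_+\geq s$ neighbours.

Now let $x\in C$. Its lower neighbours in $C$ belong to the previous stage. If a lower neighbour $v\notin C$ does not select $x$, then everything selected by $v$ comes before $x$ in the order on $C$, and so $v$ precedes $x$. Hence the number of neighbours preceding $x$ is at least
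\[|x|-|\{v\notin C: v\text{ selects }x\}|\geq s-h(x).\qedhere\]
\end{proof}

A random choice gives a cover which is small enough for our purposes.

\begin{lem}
\label{lem:cover}
For all $n\geq2$, $k\geq1$ and $s\geq2$, there is an $s$-cover of $G_k$ with $O\left(\frac{\log s}s\,w(k,s)\right)$ vertices.
\end{lem}

\begin{proof}
If $n=2$ and $s>k$, then $w(k,s)=2^k(s-k/2)\geq2^{k-1}s$ and we can take all of $G_k$. Assume that we are not in this situation, and write $L_j:=L_j^k$. For each $j<s$ with $L_j\neq\emptyset$, we will find a set $C_j$ of size $O\left(\frac{\log s}s(s-j)|L_j|\right)$ such that every vertex of $L_j\setminus C_j$ has at least $s-j$ upper neighbours in $C_j$. The union of these sets is then the required cover.

If $j\leq s/2$, take $C_j:=L_j$. Otherwise, let $\mu:=8(s-j)\log s$. By \eqref{eq:Chernoff} with $\delta=1/2$, a binomial variable with mean at least $\mu$ is less than $s-j$ with probability at most $e^{-\mu/8}\leq1/s$. We choose a random set $R$, and let $F$ be the set of vertices of $L_j\setminus R$ with fewer than $s-j$ upper neighbours in $R$. It suffices to ensure that $\E|R|=O(\mu|L_j|/s)$ and $\E|F|=O(|L_j|/s)$, since we can then take $C_j:=R\cup F$ for a suitable outcome.

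\setcounter{case}{0}
\begin{case}
$n=2$.
\end{case}

Each vertex of $L_j$ has $k-j\geq s-j$ upper neighbours. Put each vertex of $L_{j+1}$ in $R$ independently with probability $\min\{1,\mu/(k-j)\}$. Then $\E|R|\leq\mu|L_{j+1}|/(k-j)=\mu|L_j|/(j+1)$ and $\E|F|\leq|L_j|/s$.

\begin{case}
$n\geq3$.
\end{case}

Put each vertex of $L_j$ in $R$ independently with probability $\min\{1,4\mu/j\}$, so that $\E|R|\leq4\mu|L_j|/j$. If this probability is $1$, then $F$ is empty, so suppose that it is not. A vertex $v\in L_j$ has $j-N_q(v)$ upper neighbours in $L_j$. For uniformly random $v\in L_j$, this number is binomial with mean $j(1-1/q)\geq j/2$. By \eqref{eq:Chernoff}, it is less than $j/4$ for at most $e^{-j/16}|L_j|=O(|L_j|/s)$ vertices. Every other vertex of $L_j$ lies in $F$ with probability at most $1/s$.
\end{proof}

\section{Constructions for Large Thresholds}
\label{sec:large}

In this section we prove the following bound, in which the error depends only on $r$.

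\begin{thm}
\label{th:large}
For all $n\geq2$ and $d\geq r\geq1$,
\[m(G_d;r)\leq\left(1+O(r^{-1/10})\right)\frac{w(d,r)}r.\]
\end{thm}

The set $\{v:|v|<r\}$ percolates and has at most $w(d,r)$ vertices. So we may assume throughout the section that $r$ is larger than a suitable absolute constant. Define
\[\eps:=r^{-1/10},\qquad \nu:=q/n,\qquad w:=w(d,r).\]
Thus $1/2\leq\nu<1$, and $\nu d$ is the average of $|v|$ over $G_d$. Theorem~\ref{th:large} is the combination of Lemmas~\ref{lem:above},~\ref{lem:direct} and~\ref{lem:twoStep} below.

\subsection{Thresholds Above the Average Layer}

When $r$ is noticeably larger than $\nu d$, almost all standard weights are already large, and we can work directly with the bipartition of $G_d$.

\begin{lem}
\label{lem:above}
If $\nu d\leq(1-\eps^3)r$, then $m(G_d;r)\leq(1+O(\eps))w/r$.
\end{lem}

\begin{proof}
Let $\beta:=1-\nu d/r\geq\eps^3$ and $p:=2\beta+4\eps^4$. Since $w\geq\sum_v(r-|v|)=\beta rn^d$, it suffices to find a percolating set with at most $(p/2+O(r^{-2}))n^d$ vertices. Call a vertex \emph{odd} or \emph{even} according to the parity of its height. There are at most $n^d/2$ odd vertices, and they form a percolating set because the minimum degree is $d\geq r$. So we may assume that $p<1$, that is, $2\nu d>(1+4\eps^4)r$. As $\nu d<r$, there is then an integer $1\leq k\leq d$ with
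\[(1+\eps^4)r\leq\nu(d+k)\leq(1+\eps^4)r+1.\]

Let $R$ contain each vertex of $G_d$ independently with probability $p$. For $v=(x,y)\in G_k\times G_{d-k}$, let $X(v):=|y|+\deg_{G_k}(x)$. Let $Y(v)$ be $|y|$ plus the number of neighbours of $v$ in $R$ which are not of the form $(x,y-e_i)$. Let $A$ consist of the odd vertices of $R$ and all vertices $v$ with $\min\{X(v),Y(v)\}<r$.

Order the vertices by $\|y\|$, breaking ties by putting even vertices before odd ones. An odd vertex $v$ is preceded by $X(v)$ of its neighbours. An even vertex $v$ has only odd neighbours, and so at least $Y(v)$ of them precede it or lie in $A$. Therefore $A$ percolates.

If $v$ is uniformly random and independent of $R$, then each of $X(v)$ and $Y(v)$ is a sum of $d$ independent variables with values in $[0,2]$, one for each coordinate. We have
\[\E X(v)=\nu(d-k)+2\nu k\geq r+\eps^4r\]
and
\[\E Y(v)=\nu(d-k)+p\nu(d+k)\geq2\nu d-(1+\eps^4)r-1+pr=r+3\eps^4r-1.\]
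Since $d\leq2r$ and $\eps^8r=r^{1/5}$, it follows from \eqref{eq:Hoeffding} that $\min\{X(v),Y(v)\}<r$ with probability $O(r^{-2})$. Thus $\E|A|\leq(p/2+O(r^{-2}))n^d$.
\end{proof}

\subsection{Typical Fibres}

For the rest of the section, assume that
\begin{equation}
\label{eq:below}
\nu d>(1-\eps^3)r.
\end{equation}
If $n<1/\eps$, then this implies that
\begin{equation}
\label{eq:room}
q(d-r)=n\nu d-qr\geq(1-\eps^2)r,\qquad\text{and so}\qquad d-r\geq\eps r/2.
\end{equation}
Let $k:=\lceil\eps^3d\rceil$ and $\ell:=\lceil\eps d\rceil$. We write vertices as $(x,u)\in G_k\times G_{d-k}$ and, when needed, we split $u$ further as $(y,z)\in G_\ell\times G_{d-k-\ell}$. Let $s(u):=r-|u|$, and let $I$ be the set of integers in $[\eps^3r/2,5\eps^3r]$. Set $M_0:=d-r$ and $M_a:=r/q$ for $1\leq a\leq q$.

\begin{defn}
A vertex $u=(y,z)$ of $G_{d-k}$ is \emph{typical} if the following hold:
\begin{enumerate}[(a)]
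\item\label{typ:s} $s(u)\in I$,
\item\label{typ:long} if $n\geq1/\eps$, then $N_q(u)\leq3\eps r$, and
\item\label{typ:short} if $3\leq n<1/\eps$, then $N_a(y)/(\eps M_a)$ and $N_a(z)/M_a$ lie in $[1-2\eps,1+2\eps]$ for all $0\leq a\leq q$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:typical}
The sum of $w(k,s(u))$ over all $u$ which are not typical is $O(r^{-2}w)$.
\end{lem}

\begin{proof}
Choose $v=(x,u)\in G_d$ with probability $(r-|v|)_+/w$. Each $u$ then occurs with probability $w(k,s(u))/w$, so we must show that $u$ is typical with probability $1-O(r^{-2})$.

Let $j_0:=\lfloor(1-2\eps^3)r\rfloor$. If $1\leq j\leq j_0$, then $j\leq\nu d$ by \eqref{eq:below}, and so $q(d-j)\geq\nu d$. Hence
\[\frac{|L^d_{j-1}|}{|L^d_j|}=\frac j{q(d-j+1)}\leq\frac{1-2\eps^3}{1-\eps^3}\leq1-\eps^3.\]
As $w\geq|L^d_{j_0}|$, the probability that $|v|<(1-3\eps^3)r$ is at most $r^2(1-\eps^3)^{\eps^3r-1}=O(r^{-2})$.

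Now condition on $|v|=j$, where $(1-3\eps^3)r\leq j<r$. Then $v$ is uniform on $L_j^d$, and each of $|x|$, $|y|$ and $|z|$ is hypergeometric with $j$ draws. By \eqref{eq:Hoeffding}, with probability $1-O(r^{-2})$ they are within $\eps^4r$ of $jk/d$, $j\ell/d$ and $j(d-k-\ell)/d$, respectively. Condition on a support of $v$ for which this holds. Then
\[|x|=(1+O(\eps))\eps^3r,\qquad|y|=(1+O(\eps^3))\eps r,\qquad|z|=(1-\eps+O(\eps^3))r.\]
Since $s(u)=r-j+|x|$, we get \ref{typ:s}.

The non-zero entries of $v$ are now independent and uniform in $\{1,\dots,q\}$. If $n\geq1/\eps$, then $N_q(u)$ has mean at most $r/q\leq2\eps r$, and so \ref{typ:long} holds with probability $1-O(r^{-2})$ by \eqref{eq:Hoeffding}. Suppose that $3\leq n<1/\eps$. By \eqref{eq:Hoeffding} and a union bound, with probability $1-O(r^{-2})$ the numbers $N_a(y)$ and $N_a(z)$ are within $\eps^4r$ of $|y|/q$ and $|z|/q$, respectively, for all $1\leq a\leq q$. Also, $N_0(y)$ and $N_0(z)$ are within $\eps^4r$ of $(d-j)\ell/d$ and $(d-j)(d-k-\ell)/d$, respectively. Every $M_a$ is at least $\eps r/2$, by \eqref{eq:room} and because $q<1/\eps$. It follows that
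\[N_a(y)=(1+O(\eps^2))\eps M_a\qquad\text{and}\qquad N_a(z)=(1-\eps+O(\eps^2))M_a\]
for all $0\leq a\leq q$, which gives \ref{typ:short}.
\end{proof}

We now fix the weightings of the fibres. For $s\in I$, apply Lemma~\ref{lem:transfer} to the cover from Lemma~\ref{lem:cover}. Reduce every value exceeding $s$ to $s$, and raise every non-zero value below $\eps^{-3}$ to $\lceil\eps^{-3}\rceil$. The resulting weighting $g_s$ of $G_k$ is still $s$-percolating. The relative increase in cost is $O(\eps^{-3}(\log s)/s)=O(r^{-2/5}\log r)$, and so
\begin{equation}
\label{eq:g}
\cost(g_s)\leq(1+\eps)w(k,s)\qquad\text{and}\qquad g_s(x)\in\{0\}\cup[\eps^{-3},s]\text{ for all }x.
\end{equation}
If $u$ is typical, let $h_u:=g_{s(u)}$. Otherwise, let $h_u$ be the standard $s(u)$-percolating weighting. Define
\begin{align*}
D&:=\{(x,u):h_u(x)>0\text{ and }u\text{ is typical}\},\\
B&:=\{(x,u):h_u(x)>0\text{ and }u\text{ is not typical}\}.
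\end{align*}
By \eqref{eq:fibreSum}, \eqref{eq:g} and Lemma~\ref{lem:typical},
\begin{equation}
\label{eq:DB}
|D|\leq2w\qquad\text{and}\qquad|B|=O(r^{-2}w).
\end{equation}
We can afford to infect all of $B$, so it remains to pay for the weights on $D$. Let $\lambda:=1+20\eps$. By \eqref{eq:Chernoff}, if $t\geq\eps^{-3}$ and $X$ is binomial with $\E X\geq(1+\eps)t$, then
\begin{equation}
\label{eq:enough}
\Prob(X<t)\leq\exp(-\eps^2t/4)\leq r^{-3}.
\end{equation}

\subsection{Hypercubes and Grids with Long Sides}

In a hypercube, all lower neighbours of a vertex lie in one layer. When $n$ is large, the same is true of almost all lower neighbours of most vertices. In both cases, one infected vertex can serve about $r$ fibres which carry the same weighting.

\begin{lem}
\label{lem:direct}
Assume \eqref{eq:below}. If $n=2$ or $n\geq1/\eps$, then $m(G_d;r)\leq(1+O(\eps))w/r$.
\end{lem}

\begin{proof}
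We will construct a random set $S\subseteq G_d$ with $\E|S|\leq(1+O(\eps))w/r$ such that, for each $(x,u)\in D$, the number of vertices $(x,u+e_i)$ in $S$ is binomial with mean at least $(1+\eps)h_u(x)$. Given such a set, let $F$ consist of those $(x,u)\in D$ for which this number is less than $h_u(x)$. Then $S\cup F\cup B$ percolates by Lemma~\ref{lem:fibres}, and $\E|F\cup B|=O(r^{-2}w)$ by \eqref{eq:g}, \eqref{eq:DB} and \eqref{eq:enough}. The lemma follows.

\setcounter{case}{0}
\begin{case}
$n=2$.
\end{case}

For all $s\in I$, $x\in G_k$ and $u'\in L^{d-k}_{r-s+1}$, put $(x,u')$ in $S$ independently with probability
\[\frac{\lambda g_s(x)}{d-k-r+s}.\]
This is less than $1$, because the numerator is $O(\eps^3r)$ and the denominator is at least $r/2$ by \eqref{eq:below}. A typical $u$ with $s(u)=s$ has exactly $d-k-r+s$ upper neighbours, all in $L^{d-k}_{r-s+1}$. So the mean in question is $\lambda h_u(x)$. Moreover, by \eqref{eq:g} and \eqref{eq:fibreSum},
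\[\E|S|=\sum_{s\in I}\binom{d-k}{r-s+1}\frac{\lambda\cost(g_s)}{d-k-r+s}=\sum_{s\in I}\binom{d-k}{r-s}\frac{\lambda\cost(g_s)}{r-s+1}\leq(1+O(\eps))\frac wr.\]

\begin{case}
$n\geq1/\eps$.
\end{case}

For all $s\in I$, $x\in G_k$ and $u'\in L^{d-k}_{r-s}$, put $(x,u')$ in $S$ independently with probability $\lambda g_s(x)/r<1$. A typical $u$ has $|u|-N_q(u)\geq(1-4\eps)r$ upper neighbours in its own layer. So the mean in question is at least $(1-4\eps)\lambda h_u(x)\geq(1+\eps)h_u(x)$. Finally, $\E|S|\leq\lambda(1+\eps)w/r$ by \eqref{eq:g} and \eqref{eq:fibreSum}.
\end{proof}

\subsection{Grids with Short Sides}

When $3\leq n<1/\eps$, the lower neighbours of a vertex are divided between two layers, and neither part can be ignored. The fibres over these two layers carry different weightings. To get around this, we pay for each weight along paths of length two. We arrange that exactly one of the two steps changes the layer, so that all paths from a given infected vertex end in the same layer.

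\begin{lem}
\label{lem:twoStep}
Assume \eqref{eq:below}. If $3\leq n<1/\eps$, then $m(G_d;r)\leq(1+O(\eps))w/r$.
\end{lem}

\begin{proof}
Let $M:=r/q\geq\eps r$ and $\theta:=\min\{1,M/(d-r)\}$. By \eqref{eq:room},
\begin{equation}
\label{eq:theta}
(1-\eps^2)M\leq\theta(d-r)\leq M.
\end{equation}
Choose a residue $c$ modulo $q$ uniformly at random. For $z\in G_{d-k-\ell}$, define $a(z)\in\{0,\dots,q-1\}$ by
\[a(z)\equiv c-\sum_j\binom{z_j}2\pmod q.\]
Note that if $z_j=a(z)$, then $z+e_j$ is a vertex and $a(z+e_j)=0$. Let $b(z):=1$ if $a(z)=0$ and $b(z):=0$ otherwise. Since $q\geq2$, we have $b(z)\leq q-1$. Relays are defined with respect to this function $b$.

Take the following $\{0,1\}$-valued random variables, independent of each other and of $c$:
\begin{itemize}
\item $\xi(s,x,y)$ with mean $\lambda g_s(x)/(\eps M)\leq5\lambda\eps$, for $s\in I$, $x\in G_k$ and $y\in G_\ell$,
\item $\eta(y,T)$ with mean $\theta$, for $y\in G_\ell$ and $T\subseteq[d-k-\ell]$,
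\item $\zeta(z)$ with mean $\lambda\eps$, for $z\in G_{d-k-\ell}$.
\end{itemize}
Let $S$ be the set of vertices $(x,y,z)$ such that $s:=r+1-|y|-|z|$ lies in $I$, $a(z)=0$ and
\[\xi(s,x,y)=\eta(y,\supp(z))=\zeta(z)=1.\]

We first bound the size of $S$. For $s\in I$, we get from \eqref{eq:room} and \eqref{eq:theta} that
\[|L^{d-k}_{r-s+1}|\leq\frac{q(d-r+s)}{r-s}|L^{d-k}_{r-s}|\leq\frac{1+O(\eps)}\theta|L^{d-k}_{r-s}|.\]
Since $qM=r$, it follows from \eqref{eq:g} and \eqref{eq:fibreSum} that
\[\E|S|=\sum_{s\in I}|L^{d-k}_{r-s+1}|\cdot\frac1q\cdot\frac{\lambda\cost(g_s)}{\eps M}\cdot\theta\cdot\lambda\eps\leq(1+O(\eps))\frac wr.\]

Let $F$ be the set of $(x,y,z)\in D$ for which there are fewer than $h_{(y,z)}(x)$ indices $i$ such that $y_i=b(z)$ and $(x,y+e_i,z)$ is a relay for $S$. A relay for $S$ is a relay for every superset of $S$, and so $S\cup F\cup B$ percolates by Lemma~\ref{lem:relays}. By \eqref{eq:DB}, it now suffices to show that each vertex of $D$ lies in $F$ with probability at most $r^{-2}$.

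Fix $(x,y,z)\in D$ and condition on $c$. Write $s:=r-|y|-|z|\in I$, $g:=g_s(x)$, $a:=a(z)$ and $b:=b(z)$. From now on, $i$ ranges over indices with $y_i=b$ and $j$ ranges over indices with $z_j=a$. Exactly one of $a$ and $b$ is zero, so $|y+e_i|+|z+e_j|=r+1-s$. Also, $a(z+e_j)=0$. Hence $(x,y+e_i,z+e_j)\in S$ if and only if
\begin{equation}
\label{eq:three}
\xi(s,x,y+e_i)=\eta(y+e_i,\supp(z+e_j))=\zeta(z+e_j)=1.
\end{equation}
Since $(y,z)$ is typical and $\eps^3r\leq\eps^2M$, we have
\[r-|y+e_i|-|z|+N_{b+1}(y+e_i)\leq s+N_{b+1}(y)+1\leq(1+8\eps)\eps M=:t.\]
So $(x,y+e_i,z)$ is a relay for $S$ whenever \eqref{eq:three} holds for at least $t$ indices $j$. We separate the conditions in \eqref{eq:three} according to whether they depend on $j$, and estimate the resulting counts using \ref{typ:short} and \eqref{eq:theta}.

\setcounter{case}{0}
\begin{case}
$a=0$ and $b=1$.
\end{case}

Call $i$ a \emph{candidate} if $\xi(s,x,y+e_i)=1$. The number of candidates is binomial with mean $N_1(y)\lambda g/(\eps M)\geq(1-3\eps)\lambda g$. Let $Z_i$ be the number of $j$ with $\eta(y+e_i,\supp(z+e_j))=\zeta(z+e_j)=1$. The sets $\supp(z+e_j)$ are distinct, and so $Z_i$ is binomial with mean $N_0(z)\theta\lambda\eps\geq(1-3\eps)\lambda\eps M$.

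\begin{case}
$a\neq0$ and $b=0$.
\end{case}

Here $\supp(z+e_j)=\supp(z)$ for every $j$. Call $i$ a \emph{candidate} if $\xi(s,x,y+e_i)=\eta(y+e_i,\supp(z))=1$. The number of candidates is binomial with mean $N_0(y)\theta\lambda g/(\eps M)\geq(1-3\eps)\lambda g$. Let $Z_i$ be the number of $j$ with $\zeta(z+e_j)=1$. This is binomial with mean $N_a(z)\lambda\eps\geq(1-3\eps)\lambda\eps M$.

\medskip

In both cases, each $Z_i$ is independent of the set of candidates, and a candidate $i$ with $Z_i\geq t$ yields a relay $(x,y+e_i,z)$. We have $(1-3\eps)\lambda\geq(1+\eps)(1+8\eps)$ and $g,t\geq\eps^{-3}$. By \eqref{eq:enough}, there are fewer than $g$ candidates with probability at most $r^{-3}$. Given the set of candidates, each of the first $g$ of them has $Z_i<t$ with probability at most $r^{-3}$. Thus $(x,y,z)\in F$ with probability at most $(1+g)r^{-3}\leq r^{-2}$.
\end{proof}

\section{Constructions for Small Thresholds}
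\label{sec:small}

If $r^2$ is much smaller than $n$ or $d$, then layer $r-1$ dominates $w(d,r)$, and classical modular constructions suffice. The first one below uses the labelling behind the Golomb--Welch codes~\cite{GW}. The second combines the Graham--Sloane codes~\cite{GS} with \eqref{eq:PS}, in the manner of Construction~\ref{const:cover}.

\begin{lem}
\label{lem:small}
Let $n\geq2$, $d\geq r\geq1$ and $K:=\max\{n,d\}$. If $K\geq4r$, then
\[m(G_d;r)\leq\left(1+\frac{6r^2}K\right)\frac{w(d,r)}r.\]
\end{lem}

\begin{proof}
Since $m(G_d;1)=1=w(d,1)$, we may assume that $r\geq2$. Write $L_j:=L_j^d$. For $1\leq j\leq r-1$, we have $q(d-j+1)\geq\max\{2q,d-r\}\geq K/2$, and so $|L_{j-1}|/|L_j|\leq2r/K\leq1/2$. Thus $L_0\cup\dots\cup L_{r-2}$ has at most $(4r/K)|L_{r-1}|$ vertices.

We will find a set $S$ with $|S|\leq(1/r+2r/K)|L_{r-1}|$ such that, in the process started from $S$, every vertex of $L_{r-1}\setminus S$ eventually has an infected upper neighbour. Then $S\cup L_0\cup\dots\cup L_{r-2}$ percolates, by induction on height. The lemma follows because $w(d,r)\geq|L_{r-1}|$.

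\setcounter{case}{0}
\begin{case}
$K=n$.
\end{case}

For $v\in L_{r-1}$, let $a_1,\dots,a_{r-1}$ be its non-zero entries from left to right, and let $\sigma(v):=\sum_jja_j\bmod r$. Choose a residue $c$ which is taken at most $|L_{r-1}|/r$ times. Let $S$ consist of all $v\in L_{r-1}$ with $\sigma(v)=c$ or $N_q(v)>0$. Then $|S|\leq(1/r+(r-1)/q)|L_{r-1}|$, which is small enough as $q\geq n/2$. If $v\in L_{r-1}\setminus S$, then $c-\sigma(v)\equiv j\pmod r$ for some $1\leq j\leq r-1$, and increasing $a_j$ by one gives an upper neighbour in $S$.

\begin{case}
$K=d$.
\end{case}

Choose a residue $c$ modulo $d$ uniformly at random, and let $\mathcal T$ be the family of $r$-subsets of $[d]$ whose elements sum to $c$ modulo $d$. A given $r$-set lies in $\mathcal T$ with probability $1/d$, and a given $(r-1)$-set is contained in no member of $\mathcal T$ with probability $(r-1)/d$.

For $T\in\mathcal T$, the vertices with support $T$ induce a copy of $[q]^r$. By \eqref{eq:PS}, some $q^{r-1}$ of them infect the whole copy; put these in $S$. Every vertex of $L_{r-1}$ whose support is contained in $T$ has an upper neighbour in this copy. Finally, add to $S$ all vertices of $L_{r-1}$ whose support is contained in no member of $\mathcal T$. Then
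\[\E|S|=q^{r-1}\left(\frac1d\binom dr+\frac{r-1}d\binom d{r-1}\right)\leq\left(\frac1r+\frac rd\right)|L_{r-1}|.\qedhere\]
\end{proof}

\section{Proofs of Main Theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:grid}]
Theorem~\ref{th:main} is the case $n=2$ of Theorem~\ref{th:grid}, and Theorem~\ref{th:MN} gives $m(G_d;r)\geq w(d,r)/r$. Let $K:=\max\{n,d\}\geq(n+d)/2$. If $r\geq K^{10/21}/4$, then $r^{-1/10}=O(K^{-1/21})$, and the upper bound follows from Theorem~\ref{th:large}. Otherwise, $K\geq4r$ and $r^2/K\leq K^{-1/21}$, and it follows from Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By Theorem~\ref{th:main}, we need only estimate $w(d,r)$ for $n=2$. Suppose first that $r/d\to\alpha<1/2$, and let $\rho:=\alpha/(1-\alpha)<1$. For each fixed $i\geq1$, the ratio $\binom d{r-i}/\binom d{r-1}$ tends to $\rho^{i-1}$, and it is always at most $(r/(d-r))^{i-1}$. By dominated convergence,
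\[\frac{w(d,r)}{\binom d{r-1}}\to\sum_{i\geq1}i\rho^{i-1}=\frac1{(1-\rho)^2}=\left(\frac{1-\alpha}{1-2\alpha}\right)^2.\]
For the other two cases, write $w(d,r)=2^d\,\E(r-X)_+$, where $X$ is binomial with parameters $d$ and $1/2$. By symmetry and the central limit theorem,
\[\E(d/2-X)_+=\tfrac12\E|X-d/2|=(1+o(1))\sqrt{d/(8\pi)}.\]
Replacing $d/2$ by $r$ changes the left side by at most $|r-d/2|$, which gives the second case. If $r\geq d/2$, then $\E(r-X)_+=r-d/2+\E(X-r)_+=r-d/2+O(\sqrt d)$, which gives the third.
\end{proof}

\section{Conclusion}

Our results are asymptotic, and they do not decide when Theorem~\ref{th:MN} holds with equality after rounding up. Equality can fail: a computer search reported in~\cite[Section~6]{MN} shows that $m(Q_5;4)=14$, whereas the bound is $13$. Lemma~\ref{lem:transfer} loses nothing, but the rounding in Section~\ref{sec:large} does. It leaves a margin for random fluctuations, and Lemma~\ref{lem:fibres} makes no use of the extra help that an initially infected vertex gives inside its own fibre. We do not know whether these losses are avoidable.

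\begin{ques}
Let $\alpha<1$. Is it true that, for all sufficiently large $d$ and all $1\leq r\leq\alpha d$,
\[m(Q_d;r)=\left\lceil\frac1r\sum_{j=0}^{r-1}(r-j)\binom dj\right\rceil?\]
\end{ques}

Lower bounds of the same kind as Theorem~\ref{th:MN} are known for tori~\cite{HHQ} and Hamming graphs~\cite{MMT}. It would be interesting to know whether they, too, are asymptotically tight at every threshold when the side length is fixed and the dimension tends to infinity.

\end{document}
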